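\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{A short proof of the tanglegram Kuratowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tanglegram is a pair of rooted binary trees whose leaves are joined by a perfect matching. It is planar if the trees can be drawn facing each other so that nothing crosses. Czabarka, Sz\'ekely and Wagner proved that exactly two tanglegrams, both of size four, are minimally non-planar. We give a short, self-contained proof. It goes through the vertices of both trees in decreasing order of their number of descendant leaves, and at each vertex it either refines an ordering of the leaves or finds one of the two obstructions.
\end{abstract}

\maketitle

\section{Introduction}

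By Kuratowski's Theorem \cite{Kurat}, subdivisions of $K_5$ and $K_{3,3}$ are the only obstacles to the planarity of a graph. Czabarka, Sz\'ekely and Wagner \cite{CSW} found the counterpart for tanglegrams, in which two tanglegrams of size four take the place of these graphs (Theorem~\ref{thm:main}). Their proof, the only one we know of, starts from a minimal non-planar tanglegram and distinguishes cases by how the matching joins the four subtrees below the roots. It keeps track of deleted edges by means of scars, and it rests on two lemmas about planar layouts: one on edges that never reach the infinite face, and one on gluing layouts together.

The proof given here is a single induction on linear orders, and needs none of these tools. Its plan, to build a layout from the roots downwards, comes from the \textsc{Untangle} algorithm of Lozano, Pinter, Rokhlenko, Valiente and Ziv-Ukelson \cite{Lozano}; see also Liu \cite{Liu}. That algorithm is given a tanglegram known to be planar, and always expands a vertex of highest degree in an auxiliary bipartite graph. We expand a vertex with the most descendant leaves instead. Partition refinement and sorting sets by size are familiar from tests for the consecutive ones property (see e.g.\ \cite{Raffinot}). What we add is that, with this rule, a failed step immediately yields one of the two obstructions. No outside result is used in the proof.

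\section{Tanglegrams}

In a \emph{rooted binary tree}, every vertex is either a \emph{leaf}, with no children, or an \emph{internal vertex}, with two. A \emph{tanglegram} $T$ is formed by a left rooted binary tree $L$, a right rooted binary tree $R$, and a perfect matching $\sigma$ between their leaves. Its \emph{size} is $|\sigma|$. Tanglegrams are considered up to isomorphisms that preserve the left root and the right root.

We give each leaf the name of its matching edge, so that $\sigma$ is the leaf set of both trees. The \emph{cluster} $C(v)\subseteq\sigma$ of a vertex $v$ is the set of leaves of the subtree rooted at $v$. Two clusters of the same tree are nested or disjoint, and the cluster of an internal vertex is the disjoint union of the clusters of its children.

\section{Planarity of tanglegrams}

A \emph{layout} of $T$ draws $L$ and $R$ as plane trees on opposite sides of a vertical strip, with their leaves on its two boundary lines, and draws the matching edges as straight segments across the strip. If some layout has no crossing, $T$ is \emph{planar}.

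An \emph{interval} of a linear order is a set of consecutive elements. The following reformulation of planarity is well known; compare \cite[Section 2]{CHS}.

\begin{lemma}\label{lem:order}
A tanglegram is planar if and only if $\sigma$ has a linear order in which all clusters of $L$ and $R$ are intervals.
\end{lemma}

\begin{proof}
In a layout without crossings, both trees list $\sigma$ in the same order from top to bottom, and the leaves of every subtree are consecutive. Conversely, given such an order, draw above its sibling each child whose cluster comes first. Then both trees list their leaves in the given order, so no matching edges cross.
\end{proof}

\section{Induced subtanglegrams}

Let $\emptyset\ne E\subseteq\sigma$. In each of $L$ and $R$, take the smallest subtree containing the leaves in $E$, root it at its vertex nearest to the original root, and suppress the vertices with only one child. The resulting trees, matched by $E$, form the \emph{subtanglegram induced by $E$}. Their clusters are the non-empty \emph{traces} $C\cap E$ of the clusters $C$ of $L$ and $R$, respectively. By restricting the order in Lemma~\ref{lem:order}, we see that induced subtanglegrams of a planar tanglegram are planar.

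\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.65]
\draw (3,1.5)--(0,0)--(3,-1.5) (1,.5)--(3,-.5) (2,1)--(3,.5);
\draw (5.5,1.5)--(8.5,0)--(5.5,-1.5) (7.5,.5)--(5.5,-.5) (6.5,1)--(5.5,.5);
\draw[dashed] (3,1.5)--(5.5,1.5) (3,.5)--(5.5,-1.5) (3,-.5)--(5.5,-.5) (3,-1.5)--(5.5,.5);
\foreach \h/\lft/\rgt in {1.5/a/a,.5/b/d,-.5/c/c,-1.5/d/b}{
  \node[fill=black,rectangle,inner sep=2pt] at (3,\h) {};
  \node[fill=black,rectangle,inner sep=2pt] at (5.5,\h) {};
  \node[above] at (3,\h) {$\lft$};
  \node[above] at (5.5,\h) {$\rgt$};}
\node at (4.25,-2.4) {No.~6};
\begin{scope}[xshift=11cm]
\draw (3,1.5)--(0,0)--(3,-1.5) (2,1)--(3,.5) (2,-1)--(3,-.5);
\draw (5.5,1.5)--(8.5,0)--(5.5,-1.5) (6.5,1)--(5.5,.5) (6.5,-1)--(5.5,-.5);
\draw[dashed] (3,1.5)--(5.5,1.5) (3,.5)--(5.5,-.5) (3,-.5)--(5.5,.5) (3,-1.5)--(5.5,-1.5);
\foreach \h/\lft/\rgt in {1.5/a/a,.5/b/c,-.5/c/b,-1.5/d/d}{
  \node[fill=black,rectangle,inner sep=2pt] at (3,\h) {};
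  \node[fill=black,rectangle,inner sep=2pt] at (5.5,\h) {};
  \node[above] at (3,\h) {$\lft$};
  \node[above] at (5.5,\h) {$\rgt$};}
\node at (4.25,-2.4) {No.~13};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The two obstructions, numbered as in \cite{CSW}.}\label{fig:two}
\end{figure}

A rooted binary tree with four leaves has exactly two clusters of size $2$ or $3$, and they determine it. Hence four distinct matching edges $a,b,c,d$ induce one of the tanglegrams in Figure~\ref{fig:two} whenever the following sets occur as traces on $\{a,b,c,d\}$:
\[
\begin{array}{l|l|l}
 & \text{traces of clusters of } L & \text{traces of clusters of } R\\ \hline
\text{No.~6} & \{a,b\},\ \{a,b,c\} & \{a,d\},\ \{a,c,d\}\\
\text{No.~13} & \{a,b\},\ \{c,d\} & \{a,c\},\ \{b,d\}
\end{array}
\]
Exchanging $L$ and $R$ leaves both tanglegrams unchanged: swap the names $b,d$ in the first row and $b,c$ in the second.

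\begin{lemma}\label{lem:two}
Tanglegrams No.~6 and No.~13 are non-planar.
\end{lemma}

\begin{proof}
Suppose that there is an order as in Lemma~\ref{lem:order}. In No.~6, the neighbors of $a$ must be $b$ and $d$, so up to reversal the order is $c,b,a,d$ or $b,a,d,c$. In the former $\{a,c,d\}$ is not an interval, and in the latter $\{a,b,c\}$ is not. In No.~13, four pairs must be consecutive, but an order of four elements has only three consecutive pairs.
\end{proof}

\section{Crossing-critical tanglegrams}

Following \cite{CSW}, we call a non-planar tanglegram \emph{crossing-critical} if all of its proper induced subtanglegrams are planar.

\begin{theorem}[Czabarka, Sz\'ekely and Wagner \cite{CSW}]\label{thm:main}
Every non-planar tanglegram has No.~6 or No.~13 as an induced subtanglegram, and these two are precisely the crossing-critical tanglegrams.
\end{theorem}

\begin{corollary}
A tanglegram is planar if and only if all of its induced subtanglegrams of size four are planar.
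\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a tanglegram in which neither No.~6 nor No.~13 is induced. We show that $T$ is planar. Put the internal vertices of both trees in one list $v_1,\dots,v_N$ with
\[
|C(v_1)|\ge |C(v_2)|\ge\dots\ge |C(v_N)|.
\]
Each of them is then listed after its proper ancestors. We prove by induction on $k$ that $\sigma$ has a linear order in which the clusters of all children of $v_1,\dots,v_k$ are intervals. The case $k=0$ is trivial, and the case $k=N$ gives planarity by Lemma~\ref{lem:order}.

Take such an order for $k-1$. Call $v_1,\dots,v_{k-1}$ \emph{old}, and call the clusters of their children, together with $\sigma$, \emph{protected}. The protected clusters are intervals, and they include $C(v_1),\dots,C(v_k)$. By symmetry, assume that $v_k$ is in $L$. Put $A=C(v_k)$, and color the clusters of the two children of $v_k$ red and blue. We have to make each color class an interval, while the protected clusters remain intervals.

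Deleting the old vertices breaks $R$ into rooted subtrees, whose leaf sets are protected clusters and partition $\sigma$. These leaf sets cut $A$ into non-empty intervals, which we call \emph{blocks}. They have two properties.
\begin{enumerate}
\item[(i)] If two elements of $A$ lie in different blocks, their lowest common ancestor in $R$ is old. Otherwise the whole subtree rooted at that ancestor would have survived the deletion.
\item[(ii)] Permuting the elements within a block keeps all protected clusters intervals, because each of them contains the block or avoids it. Indeed, a protected cluster of $R$ is a union of the leaf sets above. A protected cluster of $L$ contains or avoids $A$, since no vertex of the subtree rooted at $v_k$ is old.
\end{enumerate}

If there is only one block, we put its red elements before its blue ones and are done. Otherwise, the first and last blocks cannot both contain both colors: a red $a$ and a blue $c$ from the first, with a red $b$ and a blue $d$ from the last, would induce No.~13. Reversing the order and exchanging the colors if necessary, we may assume that the first block is entirely red. Using (ii), \emph{put the red elements before the blue ones within every block}. We claim that now all red elements of $A$ precede all blue ones, which completes the induction step.

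Suppose that a blue $c$ precedes a red $b$, and take any $a$ in the first block. Then
\begin{equation}\label{eq:triple}
a<c<b \text{ lie in three different blocks, with $a,b$ red and $c$ blue.}
\end{equation}
By (i), the lowest common ancestor of $a$ and $b$ in $R$ is old, so its cluster is an interval and contains $c$. The cluster of one of its children therefore contains $c$ and exactly one of $a,b$. We may assume that this is $a$, since \eqref{eq:triple} is preserved by reversing the order and swapping the names $a,b$, and we make no further use of the first block. Thus the lowest common ancestor $w$ of $a$ and $c$ in $R$ satisfies $b\notin C(w)$.

By (i), $w$ is old, and hence $|C(w)|\ge|A|$. As $b\in A\setminus C(w)$, there is an element $d\in C(w)\setminus A$. The interval $C(w)$ contains $c$ and $d$ but not $b$, so $d<b$. The interval $A$ contains $a$ and $b$ but not $d$, so in fact $d<a$ (see Figure~\ref{fig:intervals}). The children of $w$ divide $C(w)$ into two intervals, one containing $a$ and the other $c$. Since $d<a<c$, the one containing $a$ also contains $d$. Consequently, on $\{a,b,c,d\}$, this interval and $C(w)$ have traces $\{a,d\}$ and $\{a,c,d\}$, while the red cluster and $A$ have traces $\{a,b\}$ and $\{a,b,c\}$. So $a,b,c,d$ induce No.~6. This contradiction proves the claim, and with it the first assertion of the theorem.

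\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\draw[dotted] (-1,0)--(7,0);
\foreach \p/\lab in {0/d,2/a,4/c,6/b}{
  \node[fill=black,rectangle,inner sep=2pt] at (\p,0) {};
  \node[below] at (\p,-.05) {$\lab$\strut};}
\draw[thick] (-.5,.3)--(-.5,.5)--(2.9,.5)--(2.9,.3);
\draw[thick] (3.1,.3)--(3.1,.5)--(4.7,.5)--(4.7,.3);
\draw[thick] (-.5,.7)--(-.5,.9)--(4.7,.9)--(4.7,.7);
\node[above] at (2.1,.9) {$C(w)$};
\draw[thick] (1.4,-.7)--(1.4,-.9)--(6.6,-.9)--(6.6,-.7);
\node[below] at (4,-.9) {$A$};
\end{tikzpicture}
\end{center}
\caption{The interval $C(w)$ is at least as long as $A$ and stops before $b$, so it extends beyond $A$ on the other side.}\label{fig:intervals}
\end{figure}

Finally, No.~6 and No.~13 are non-planar by Lemma~\ref{lem:two}. Their proper induced subtanglegrams have size at most three, so they are planar by the first assertion. Hence both are crossing-critical. Conversely, a crossing-critical tanglegram has one of the two as an induced subtanglegram, and this non-planar subtanglegram cannot be proper.
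\end{proof}

\end{document}
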